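# Polygons, areas, and extended moduli spaces

Claude

*Autonomous unpublished manuscript*

## Introduction

The symplectic structure on a space of surface group representations was found by Atiyah and Bott [4], who reduced an infinite dimensional space of connections. Goldman [6] expressed it as a cup product, and Karshon [11] and Weinstein [17] proved in finite dimensions that it is closed. Huebschmann [8] and Jeffrey [10] then obtained it, for closed surfaces, by reducing a finite dimensional *extended moduli space*. Guruprasad, Huebschmann, Jeffrey, and Weinstein [7] did the same for surfaces with boundary. This article gives a short proof of their theorem.

Let $\pi$ be the fundamental group of a compact orientable surface with $n$ boundary circles. Let $G$ be any Lie group, with an invariant symmetric bilinear form on its Lie algebra, and let $\mathbf C=(C_1,\dots,C_n)$ be any conjugacy classes. Write $\mathrm{Rep}(\pi,G)_{\mathbf C}$ for the space of conjugacy classes of homomorphisms sending the $j$th boundary loop into $C_j$. We prove the following.

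- A certain finite dimensional $G$-manifold $\mathcal H$ carries a closed invariant 2-form with an equivariant momentum mapping. If the bilinear form is nondegenerate, then all of $\mathcal H$ is symplectic, and its reduced space is $\mathrm{Rep}(\pi,G)_{\mathbf C}$ (Theorem 3.1).
- This 2-form is the one constructed in [7] (Theorem 4.2).
- On parabolic cocycles it equals both the cup product pairing and the integral used in gauge theory (Theorem 5.1).

Earlier proofs take two routes. In [7], closedness comes from the equivariant Bott–Shulman complex, together with a separate study of conjugacy classes. Nondegeneracy along the zero level comes from Poincaré duality for group systems, through a cup product calculation in a groupoid. Alekseev, Malkin, and Meinrenken [3] instead verify the quasi-Hamiltonian axioms for conjugacy classes and for the double, show that fusion preserves them, and pass to a Hamiltonian space by a logarithm. They assume the form to be positive definite. The indefinite case is treated by Dirac geometry in [1]; see also [9]. Meinrenken's recent account [13], which builds on Ševera's formula [15], obtains most properties of the 2-form directly by cutting and gluing. The exception is the description of its kernel, which is derived there from a cross-section theorem for Dirac structures.

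Here a tangent vector to $\mathcal H$ is drawn as a closed curve in the Lie algebra, made of straight sides that occur in pairs and one curved arc. The 2-form is the area of this curve. It is closed because paired sides cancel. Adding up the area pair by pair, about an arbitrary centre $P$, gives one formula (Key Lemma 3.2). Three choices of $P$ then show that the form is well defined, that it has a momentum mapping, and that it is nondegenerate. The proof, in Sections 1–3, uses only the Maurer–Cartan equation, integration by parts, and linear algebra. Sections 4 and 5 serve only to identify the form.

Several ingredients are borrowed. The manifold $\mathcal H$ is that of [7], [8], [10]. Explicit sums along the relator, equivalent to the area of our straight sides, appear in [3] and [15], in the work of King and Sengupta [12], and, with boundary, in that of Sengupta [14]. The integral along the arc and the substitution $z=k\zeta k^{-1}$ are used in [3, §3]. For a triangle, Lemma 1.3 is the Polyakov–Wiegmann identity used in [17]. The walk around the polygon in Section 3 is modelled on the classical proof of Poincaré duality for a surface. Section 5 adapts the proof of Riemann's bilinear relations, as do [2] and [3, §9]. Nondegeneracy away from the zero level also follows from [1] and [3]. What is new, as far as I know, is the Key Lemma with its free centre and the proof drawn from it.

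## 1. The area of a loop

Let $G$ be a Lie group, not necessarily compact or connected. Let $\cdot$ be an $\mathrm{Ad}(G)$-invariant symmetric bilinear form on its Lie algebra $\mathfrak g$, possibly degenerate. We abbreviate $\mathrm{Ad}(g)Y$ to $gY$.

For $\mathfrak g$-valued forms, $\alpha\wedge\beta$ and $[\alpha,\beta]$ denote the exterior products formed with $\cdot$ and with the bracket. For 1-forms,
$$(\alpha\wedge\beta)(u,v)=\alpha(u)\cdot\beta(v)-\alpha(v)\cdot\beta(u),$$
the bracket $[\alpha,\beta]$ is symmetric, and $\alpha\wedge[\beta,\gamma]$ is symmetric in all three arguments. For a smooth map $f\colon M\to G$, put $\theta(f)=df\,f^{-1}$. Then
$$\theta(ff')=\theta(f)+f\theta(f'),\qquad \theta(f^{-1})=-f^{-1}\theta(f),\qquad d\theta(f)=\tfrac12[\theta(f),\theta(f)].\tag{1.1}$$

The *area* of a pair of piecewise smooth loops $a(t),b(t)$ in $\mathfrak g$ is $\oint\dot a\cdot b\,dt$. It is skew in $a,b$, by integration by parts. It does not change when either loop is translated, or when one element of $G$ acts on both.

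A piecewise smooth loop $\xi_t$ of $\mathfrak g$-valued 1-forms on $M$ therefore has an *area form* $\sigma$, a 2-form on $M$:
$$\sigma(u,v)=\oint\dot\xi_t(u)\cdot\xi_t(v)\,dt,\qquad\text{equivalently}\qquad \sigma=\tfrac12\oint\dot\xi_t\wedge\xi_t\,dt.\tag{1.2}$$
Our loops are made of two kinds of pieces. An *arc* is a path $\theta(f_t)$, where $f_t\colon M\to G$ is a smooth family of maps. A *side* is a segment $(1-t)\theta(f)+t\theta(f')$, $0\le t\le1$; its *increment* is $\Delta=\theta(f')-\theta(f)$.

**Lemma 1.3.** *The area form of a loop made of arcs and sides satisfies*
$$d\sigma=-\tfrac1{12}\sum_{\text{sides}}\Delta\wedge[\Delta,\Delta].$$

*Proof.* Integration by parts in $t$ gives $d\sigma=-\oint\dot\xi\wedge d\xi\,dt$. The expression $\dot\xi\wedge[\xi,\xi]$ is the $t$-derivative of $\frac13\xi\wedge[\xi,\xi]$, so its integral vanishes. Hence
$$d\sigma=-\oint\dot\xi\wedge\bigl(d\xi-\tfrac12[\xi,\xi]\bigr)\,dt.$$
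By (1.1), $d\xi-\frac12[\xi,\xi]$ is zero on an arc and equals $\frac12t(1-t)[\Delta,\Delta]$ on a side. On a side $\dot\xi=\Delta$, and $\int_0^1\frac12t(1-t)\,dt=\frac1{12}$. ∎

## 2. The polygon of the relator

Let $F$ be the free group on $x_1,y_1,\dots,x_\ell,y_\ell,z_1,\dots,z_n$, and let $\pi$ be its quotient by the relator
$$r=\prod_{i=1}^{\ell}x_iy_ix_i^{-1}y_i^{-1}\ \prod_{j=1}^n z_j .$$
Choose $\zeta_j\in C_j$, with centralizer $Z_j$, and give $C_j$ the manifold structure of $G/Z_j$. The homomorphisms $\phi\colon F\to G$ with $\phi(z_j)\in C_j$ form the manifold
$$\mathcal N=G^{2\ell}\times C_1\times\dots\times C_n .$$
We regard each word in $F$ as a map $\mathcal N\to G$. Thus $\mathrm{Hom}(\pi,G)_{\mathbf C}$ is the subspace $r^{-1}(e)$, and $\mathrm{Rep}(\pi,G)_{\mathbf C}$ is its quotient by conjugation.

Write $X$ for the variable on $\mathfrak g$, and put $\eta_t=\theta(\exp tX)$. Differentiation in $t$ gives
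$$\eta_0=0,\qquad\dot\eta_t=e^{t\,\mathrm{ad}X}\,dX.\tag{2.1}$$
So the invariant open set $O\ni0$ on which $\exp$ is a local diffeomorphism is the set where $\int_0^1e^{t\,\mathrm{ad}X}dt$ is invertible. Equivalently, $\int_0^1e^{-t\,\mathrm{ad}X}dt$ is invertible. Define
$$\mathcal H=\{(\phi,X)\in\mathcal N\times O:\ \phi(r)=\exp X\},$$
with $G$ acting by conjugation. Since $\exp|_O$ is a local diffeomorphism, $\mathcal H$ is a manifold and $\mathcal H\to\mathcal N$ is a local diffeomorphism.

Now substitute $z_j=k_j\zeta_jk_j^{-1}$, with $k_j\in G$. The solutions $(x_i,y_i,k_j,X)$ of $r=\exp X$, $X\in O$, form a principal bundle $\widehat{\mathcal H}\to\mathcal H$. Its group $Z=\prod Z_j$ acts on the $k_j$ from the right. The $G$-action lifts by $k_j\mapsto gk_j$. The projection $\widehat{\mathcal H}\to G^{2\ell+n}$ is again a local diffeomorphism.

After the substitution, $r$ is a word $s_1\cdots s_L$ in the constants $\zeta_j$ and the *variables* $x_i,y_i,k_j$. Each variable occurs once with exponent $1$ and once with exponent $-1$. Put
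$$g_m=s_1\cdots s_m,\qquad \xi_m=\theta(g_m),\qquad\Delta_m=\xi_m-\xi_{m-1}=g_{m-1}\theta(s_m).$$
Then $\xi_0=0$ and $\xi_L=\eta_1$.

Call an index $m\in\{0,\dots,L\}$ *principal* unless it falls strictly inside a block $k_j\zeta_jk_j^{-1}$. For principal $m$, the map $g_m$ is an initial segment of the original relator, and so is defined on $\mathcal H$. For a variable $s$, define $p=p(s)$ and $q=q(s)$ by
$$s_{p+1}=s,\qquad s_q=s^{-1}.$$
Both $p$ and $q$ are principal. By (1.1),
$$\Delta_{p+1}=g_p\,\theta(s),\qquad\Delta_q=-g_q\,\theta(s),\tag{2.2}$$
while $\Delta_m=0$ if $s_m$ is a constant.

Consider the loop that runs along sides through $\xi_0,\xi_1,\dots,\xi_L$ and returns to $0$ along the arc $\eta_t$, traversed backwards. Let $\widehat\omega$ be its area form on $\widehat{\mathcal H}$.

**Proposition 2.3.** *The form $\widehat\omega$ is closed and invariant under $G$ and $Z$.*

*Proof.* By (2.2), the two sides belonging to a variable $s$ contribute $\mp\frac1{12}\theta(s)\wedge[\theta(s),\theta(s)]$ in Lemma 1.3, so they cancel. An element of $Z$ multiplies each $g_m$ on the right by a constant, and so fixes the loop. An element $g\in G$ replaces $g_m$ by $gg_mg^{-1}$ or by $gg_m$, and so transforms the whole loop by $\mathrm{Ad}(g)$. ∎

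## 3. The momentum mapping and nondegeneracy

For $P\in\mathfrak g$, let $P_{\mathcal H}$ be the vector field whose flow is the action of $\exp tP$. Define the equivariant map $\mu\colon\mathcal H\to\mathfrak g^*$ by $\langle\mu,P\rangle=X\cdot P$.

**Theorem 3.1.** *The form $\widehat\omega$ descends to a closed $G$-invariant 2-form $\omega$ on $\mathcal H$, and*
$$\omega(\,\cdot\,,P_{\mathcal H})=d\langle\mu,P\rangle\qquad(P\in\mathfrak g).\tag{3.1.1}$$
*If the bilinear form on $\mathfrak g$ is nondegenerate, then $\omega$ is nondegenerate at every point. In that case $(\mathcal H,\omega,\mu)$ is a Hamiltonian $G$-manifold, and $\mu^{-1}(0)/G$ is homeomorphic to $\mathrm{Rep}(\pi,G)_{\mathbf C}$.*

**Key Lemma 3.2.** *Let $u,v$ be tangent vectors at a point of $\widehat{\mathcal H}$, and let $P\in\mathfrak g$ be arbitrary. Put*
$$Y_m=g_m^{-1}\bigl(P-\xi_m(v)\bigr),\qquad Y(t)=e^{-t\,\mathrm{ad}X}\bigl(P-\eta_t(v)\bigr).$$
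*Then, with the sum taken over the variables,*
$$\widehat\omega(u,v)=\sum_s\theta(s)(u)\cdot\bigl(Y_{q(s)}-Y_{p(s)}\bigr)+dX(u)\cdot\int_0^1Y(t)\,dt.\tag{3.2.1}$$

We first deduce the theorem, and then prove the lemma.

*Proof of Theorem 3.1.*

**Step 1: Descent.** Let $v$ be tangent to a fibre of $\widehat{\mathcal H}\to\mathcal H$, and take $P=0$. Then $Y(t)=0$, and $Y_m=0$ for principal $m$. So $\widehat\omega(\,\cdot\,,v)=0$. With Proposition 2.3, this shows that $\widehat\omega$ descends to a closed invariant form $\omega$.

**Step 2: The momentum mapping.** Let $v$ lift $P_{\mathcal H}$, and use the same $P$ in the Key Lemma. Since $G$ acts by conjugation,
$$\eta_t(v)=P-e^{t\,\mathrm{ad}X}P,\qquad \xi_m(v)=P-g_mP\quad(m\text{ principal}).$$
Hence $Y(t)=P$, and $Y_m=P$ for principal $m$. Formula (3.2.1) becomes (3.1.1).

**Step 3: Nondegeneracy.** Suppose that $\cdot$ is nondegenerate, and let $v$ lift a vector in the kernel of $\omega$. Because $X\in O$, we can choose $P$ so that
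$$\int_0^1Y(t)\,dt=0.$$
The values $\theta(s)(u)$ can be prescribed freely, since $\widehat{\mathcal H}\to G^{2\ell+n}$ is a local diffeomorphism. So (3.2.1) gives $Y_p=Y_q$ for every variable.

For any two indices $a,b$, formula (1.1) gives
$$\theta(w)(v)=Y_a-wY_b,\qquad w=g_a^{-1}g_b.\tag{3.3}$$
In particular $Y_p-sY_{p+1}=\theta(s)(v)=Y_q-sY_{q-1}$. Hence also $Y_{p+1}=Y_{q-1}$.

For a commutator running from index $m$ to index $m+4$, these equalities read
$$Y_m=Y_{m+3},\qquad Y_{m+1}=Y_{m+2},\qquad Y_{m+1}=Y_{m+4},\qquad Y_{m+2}=Y_{m+3},$$
so all five vectors agree. For a block $k_j\zeta_jk_j^{-1}$ running from $m$ to $m+3$, they give $Y_m=Y_{m+3}$. Thus $Y_m=Y_0=P$ for every principal $m$.

By (3.3), $\theta(w)(v)=P-wP$ for $w=x_i,y_i,z_j$. As $\mathcal H\to\mathcal N$ is a local diffeomorphism, $v$ lifts $P_{\mathcal H}$. Step 2 now shows that $Y(t)=P$ for all $t$. Our choice of $P$ then forces $P=0$, so the kernel of $\omega$ is zero.

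Finally, when $\cdot$ is nondegenerate, $\mu^{-1}(0)=\{X=0\}=\mathrm{Hom}(\pi,G)_{\mathbf C}\times\{0\}$ as a $G$-space. This gives the last assertion. ∎

*Proof of the Key Lemma.* Translating the second loop by $-P$ does not change the area, so
$$\widehat\omega(u,v)=\oint\dot\xi(u)\cdot\bigl(\xi(v)-P\bigr)\,dt.$$
The $m$th side contributes
$$\Delta_m(u)\cdot\bigl(-g_{m-1}Y_{m-1}+\tfrac12\Delta_m(v)\bigr)=\Delta_m(u)\cdot\bigl(-g_mY_m-\tfrac12\Delta_m(v)\bigr).$$
For a variable $s$, use the left expression when $m=p+1$ and the right one when $m=q$. By (2.2), the two terms with the factor $\frac12$ cancel, and what remains is $\theta(s)(u)\cdot(Y_q-Y_p)$. By (2.1), the reversed arc contributes
$$-\int_0^1\dot\eta_t(u)\cdot\bigl(\eta_t(v)-P\bigr)\,dt=\int_0^1dX(u)\cdot Y(t)\,dt.\qquad∎$$

Sjamaar and Lerman [16] proved that, for a Hamiltonian action of a compact Lie group, the orbit type decomposition makes the reduced space at zero a stratified symplectic space. As in [7, §9], this has an immediate consequence.

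**Corollary 3.4.** *If $G$ is compact and the bilinear form is nondegenerate, then $\mathrm{Rep}(\pi,G)_{\mathbf C}$ is a stratified symplectic space.*

## 4. Comparison with the bar resolution

We recall the definition of the form in [7]. For maps $a,b$ into $G$, put $\Omega(a,b)=\frac12\theta(a)\wedge a\theta(b)$. In the normalized bar complex of $F$, where $\partial[a|b]=[b]-[ab]+[a]$, choose a 2-chain $c$ with
$$\partial c=[r]-[z_1]-\dots-[z_n].$$
Evaluating $\Omega$ on $c$ gives a 2-form $\omega_c$ on $\mathcal N$.

On a conjugacy class, a 2-form $\tau$ is defined as follows. On the tangent vectors at $z$ whose right translates are $A-zA$ and $B-zB$, its value is $\frac12(A\cdot zB-B\cdot zA)$. This expression vanishes if $zA=A$ or $zB=B$, so $\tau$ is well defined.

Let $\lambda=\frac1{12}\theta\wedge[\theta,\theta]$ be the Cartan form on $G$, and let $h$ be the radial homotopy operator on $\mathfrak g$. The forms (8.2) and (7.1.1) of [7] are, respectively,
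$$\omega_{c,\mathbf C}=\omega_c+\sum_jz_j^*\tau\quad\text{on }\mathcal N,\qquad\qquad\omega_{c,\mathbf C}-X^*h(\exp^*\lambda)\quad\text{on }\mathcal H.\tag{4.1}$$

On $G^{2\ell+n}$, close the polygon $\xi_0,\dots,\xi_L$ by a side from $\xi_L$ to $0$, in place of the arc. Let $\sigma_0$ be the resulting area form.

**Theorem 4.2.** *The form $\sigma_0$ is the pullback of $\omega_{c,\mathbf C}$, and $\omega$ is the second form in (4.1).*

*Proof.* By (1.1), $\Omega(a,b)+\Omega(ab,b')=\Omega(a,bb')+\Omega(b,b')$, so $\Omega$ vanishes on boundaries. Since $H_2(F)=0$, the form $\omega_c$ does not depend on the choice of $c$.

Write $r=t_1\cdots t_K$ in the letters $x_i^{\pm1},y_i^{\pm1},z_j$, and put $w_m=t_1\cdots t_m$. We may take
$$c=-\sum_{m=2}^K[w_{m-1}|t_m]+\sum_i\bigl([x_i|x_i^{-1}]+[y_i|y_i^{-1}]\bigr).$$
As $\Omega(a,a^{-1})=0$, this gives
$$\omega_c=\tfrac12\sum_m\theta(w_m)\wedge\theta(w_{m-1}).$$
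A side from $\alpha$ to $\alpha'$ contributes $\frac12\alpha'\wedge\alpha$ to the second integral in (1.2). So $\omega_c$ is the area form of the polygon through the principal vertices alone.

Restoring the other vertices adds one triangle for each $j$. Put $\alpha=\theta(k_j)$. After a translation and the action of $g_{p(k_j)}^{-1}$, the triangle has vertices $0$, $\alpha$, and $\alpha-z_j\alpha=\theta(z_j)$. Its area form is $\frac12\alpha\wedge z_j\alpha=z_j^*\tau$. This proves the first assertion.

A side ending at $0$ contributes nothing to the second integral in (1.2). Therefore
$$\widehat\omega=\sigma_0-X^*\beta,\qquad \beta=\tfrac12\int_0^1\dot\eta_t\wedge\eta_t\,dt.$$
The form $\beta$ is the area form, on $\mathfrak g$, of the arc $\eta_t$ followed by the side from $\eta_1$ to $0$. Lemma 1.3 gives $d\beta=\exp^*\lambda$.

Let $E$ be the Euler vector field of $\mathfrak g$. By (2.1) we have $\dot\eta_t(E)=X$ and $\eta_t(E)=tX$, and also $X\cdot\dot\eta_t=X\cdot dX$ and $X\cdot\eta_t=t\,X\cdot dX$. Hence
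$$\iota_E(\dot\eta_t\wedge\eta_t)=X\cdot\eta_t-t\,X\cdot\dot\eta_t=0.$$
So $h\beta=0$, and $\beta=hd\beta+dh\beta=h(\exp^*\lambda)$. ∎

**Remark 4.3.** The Key Lemma also holds for $\sigma_0$, with its last term replaced by $\xi_L(u)\cdot\bigl(P-\frac12\xi_L(v)\bigr)$. Suppose that $\cdot$ is nondegenerate, and repeat Step 3 with $P=\frac12\xi_L(v)$. The kernel of $\omega_{c,\mathbf C}$ at $\phi$ is then found to be
$$\{P_{\mathcal N}:\ \mathrm{Ad}(\phi(r))P=-P\}.$$
This is the minimal degeneracy axiom of [3], obtained for any signature without fusion or Dirac structures.

## 5. Parabolic cohomology and gauge theory

Let $\Sigma$ be the surface of genus $\ell$ with boundary circles $S_1,\dots,S_n$. As in [7], assume that $n\ge3$ if $\ell=0$. Choose an interior base point and paths $\gamma_j$ from it to $S_j$, so that $z_j=\gamma_jS_j\gamma_j^{-1}$. Cutting along the $x_i$, $y_i$, $\gamma_j$ gives a disk $D$, oriented so that its boundary spells $r$. We give $\Sigma$ the opposite orientation, which is the convention of [7, Theorem 10.5].

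Let $\phi\in\mathcal N$ be such that $\phi(r)$ is central. Then $\mathrm{Ad}\circ\phi$ makes $\mathfrak g$ a $\pi$-module $\mathfrak g_\phi$. By (1.1), a vector $u\in T_\phi\mathcal N$ defines a cocycle $u(w)=\theta(w)(u)$ on $F$. This identifies $K_\phi=\ker T_\phi r$ with the space of *parabolic* cocycles on $\pi$. These are the cocycles for which
$$u(z_j)=\alpha_j-z_j\alpha_j\qquad\text{for some }\alpha_j\in\mathfrak g.$$
Equivalently, in the affine action $w*Y=wY+u(w)$ of $\pi$ on $\mathfrak g$, each $z_j$ has a fixed point $\alpha_j$.

The classes of parabolic cocycles form the image $H^1_{\mathrm{par}}$ of $H^1(\Sigma,\partial\Sigma;\mathfrak g_\phi)$ in $H^1(\Sigma;\mathfrak g_\phi)=H^1(\pi;\mathfrak g_\phi)$. The *cup product pairing* on $H^1_{\mathrm{par}}$ is defined by lifting the first class to relative cohomology, multiplying by the second, and evaluating on the fundamental class.

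Forms with coefficients in $\mathfrak g_\phi$ are equivariant $\mathfrak g$-valued forms on the universal cover $\widetilde\Sigma$, whose base point we call $o$. A closed 1-form $a$ has the *period cocycle* $w\mapsto\int_o^{wo}a$.

**Theorem 5.1.** *The period cocycles of closed $\mathfrak g_\phi$-valued 1-forms vanishing near $\partial\Sigma$ are exactly the elements of $K_\phi$. If $a,b$ are such forms, with period cocycles $u,v$, then*
$$\omega_{c,\mathbf C}(u,v)=\int_\Sigma a\wedge b.\tag{5.1.1}$$
*Consequently the restriction of $\omega_{c,\mathbf C}$ to $K_\phi$ is the pullback of the cup product pairing on $H^1_{\mathrm{par}}$.*

If $(\phi,X)\in\mathcal H$, then $K_\phi$ corresponds to $\ker dX$, where $\omega$ and $\omega_{c,\mathbf C}$ agree. So the theorem describes $\omega$ along the zero level in particular.

*Proof.* Let $\tilde x_i,\tilde y_i,\tilde\gamma_j$ be the lifts starting at $o$. Let $\widetilde S_j$ be the boundary component of $\widetilde\Sigma$ at which $\tilde\gamma_j$ ends. Its stabilizer is generated by $z_j$.

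Given $a$, write $a=df_a$ with $f_a(o)=0$. Then $f_a$ is equivariant for the affine action defined by $u$. Near $\widetilde S_j$ it has a constant value $\alpha_j$, which must be fixed by $z_j$. So $u$ is parabolic.

Conversely, let $u$ be parabolic. Equivariant maps $\widetilde\Sigma\to\mathfrak g$ for its affine action are the sections of an affine bundle over $\Sigma$. A partition of unity gives such a map $f$, equal to $0$ at $o$ and to $\alpha_j$ near $\widetilde S_j$. Then $df$ has period cocycle $u$.

To prove (5.1.1), lift $u$ to the vector $\hat u$ on $G^{2\ell+n}$ with $\theta(k_j)(\hat u)=\alpha_j$, and lift $v$ likewise. Lift $D$ to $\widetilde\Sigma$ so that its boundary starts at $o$. By Stokes' theorem and our choice of orientation,
$$\int_\Sigma a\wedge b=-\oint_{\partial D}f_a\cdot df_b=\oint_{\partial D}df_a\cdot f_b.$$
This is the area of the pair of loops $f_a|_{\partial D}$, $f_b|_{\partial D}$.

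The edges of $\partial D$ correspond to the letters $s_1,\dots,s_L$. By equivariance, $f_a$ takes the values $\xi_0(\hat u),\dots,\xi_L(\hat u)=0$ at the successive corners. It is constant on the edges lying over $\partial\Sigma$, which correspond to the letters $\zeta_j$. The same holds for $f_b$ and $\hat v$. So the area differs from $\sigma_0(\hat u,\hat v)$ by one term for each remaining edge, namely the area of the pair of loops that follow $f_a,f_b$ along that edge and return along the chords.

Translating an edge by $w\in\pi$ moves these two loops by affine maps with the same linear part $\mathrm{Ad}(\phi(w))$, and so does not change the term. Each of $\tilde x_i,\tilde y_i,\tilde\gamma_j$ has two translates in $\partial D$, traversed in opposite directions. The terms therefore cancel, and (5.1.1) follows from Theorem 4.2.

The last assertion follows because the de Rham isomorphism with local coefficients carries exterior products to cup products. ∎

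The right-hand side of (5.1.1) is the gauge theoretic symplectic form of [4] and, for punctured surfaces, of [5]. Thus Theorem 5.1 gives both identifications made in [7]: the one with parabolic cohomology (Theorem 8.3 there) and the one with gauge theory (Theorem 10.5 there).

## References

1. A. Alekseev, H. Bursztyn, and E. Meinrenken, *Pure spinors on Lie groups*, Astérisque **327** (2009), 131–199.
2. A. Alekseev and A. Malkin, *Symplectic structure of the moduli space of flat connections on a Riemann surface*, Comm. Math. Phys. **169** (1995), 99–119.
3. A. Alekseev, A. Malkin, and E. Meinrenken, *Lie group valued moment maps*, J. Differential Geom. **48** (1998), 445–495.
4. M. Atiyah and R. Bott, *The Yang–Mills equations over Riemann surfaces*, Phil. Trans. R. Soc. London A **308** (1983), 523–615.
5. I. Biswas and K. Guruprasad, *Principal bundles on open surfaces and invariant functions on Lie groups*, Int. J. Math. **4** (1993), 535–544.
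6. W. M. Goldman, *The symplectic nature of fundamental groups of surfaces*, Adv. Math. **54** (1984), 200–225.
7. K. Guruprasad, J. Huebschmann, L. Jeffrey, and A. Weinstein, *Group systems, groupoids, and moduli spaces of parabolic bundles*, Duke Math. J. **89** (1997), 377–412. Numbering follows the 1995 preprint, dg-ga/9510006.
8. J. Huebschmann, *Symplectic and Poisson structures of certain moduli spaces. I*, Duke Math. J. **80** (1995), 737–756.
9. J. Huebschmann, *Quasi Poisson structures, weakly quasi Hamiltonian structures, and Poisson geometry of various moduli spaces*, arXiv:2207.06002.
10. L. Jeffrey, *Symplectic forms on moduli spaces of flat connections on 2-manifolds*, alg-geom/9404013.
11. Y. Karshon, *An algebraic proof for the symplectic structure of moduli space*, Proc. Amer. Math. Soc. **116** (1992), 591–605.
12. C. King and A. Sengupta, *An explicit description of the symplectic structure of moduli spaces of flat connections*, J. Math. Phys. **35** (1994), 5338–5353.
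13. E. Meinrenken, *Introduction to moduli spaces and Dirac geometry*, arXiv:2506.04150.
14. A. Sengupta, *The moduli space of flat connections on oriented surfaces with boundary*, J. Funct. Anal. **190** (2002), 179–232.
15. P. Ševera, *Moduli spaces of flat connections and Morita equivalence of quantum tori*, arXiv:1106.1366.
16. R. Sjamaar and E. Lerman, *Stratified symplectic spaces and reduction*, Ann. of Math. **134** (1991), 375–422.
17. A. Weinstein, *The symplectic structure on moduli space*, in: The Floer Memorial Volume, Birkhäuser, 1995, 627–635.
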